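# Cyclic base orderings: counterexamples, a sharp replacement, and NP-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajitani, Ueno and Miyano conjectured in 1988 that every uniformly dense matroid of rank $r$ has a cyclic ordering in which any $r$ consecutive elements form a basis. We disprove this with a series–parallel graph on 70 edges. We show that a uniformly dense matroid with $m$ elements always has a cyclic ordering in which at most $\gcd(m,r)-1$ of these sets fail to be bases, and that this bound is best possible for every value of the gcd. Deciding whether all failures can be avoided is NP-complete, even for uniformly dense simple series–parallel graphs. By a different method, we also disprove the extension of Gabow's conjecture to $k$ bases, for every $k\ge18$.

## 1. Introduction

Let $M$ be a matroid with ground set $E$ and rank function $\operatorname{rk}$. Write $m=|E|$ and $r=\operatorname{rk}(E)\ge1$. Graphs are connected, may have parallel edges, and are identified with their cycle matroids.

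A *$w$-window* of a cyclic ordering of $E$ is a set of $w$ consecutive elements. A *cyclic base ordering* is a cyclic ordering in which all $m$ of the $r$-windows are bases. If one exists, double counting shows that $M$ is *uniformly dense*:
$$r|A|\le m\operatorname{rk}(A)\qquad\text{for all }A\subseteq E .$$

**Conjecture A** (Kajitani, Ueno and Miyano [10]). Every uniformly dense matroid has a cyclic base ordering.

**Conjecture B** (Bérczi, Jánosik and Mátravölgyi [3]). If $E$ is partitioned into $k$ bases, then $M$ has a cyclic base ordering in which each of these bases is an interval.

The case $k=2$ of Conjecture B is Gabow's conjecture [7, 6].

### Previous results

Van den Heuvel and Thomassé [9] proved Conjecture A when $\gcd(m,r)=1$. It is also known for several classes of graphs [10], for sparse paving matroids (Bonin [5]), and for all paving matroids (McGuinness [12]).

Conjecture B holds for split matroids [3]. For $k=2$ it holds for graphic matroids [10, 6] and, more generally, for regular matroids [4]. Larson [11] recently disproved White's related conjecture on symmetric exchanges, and remarked that his construction does not seem to refute Gabow's.

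### New results

**Theorem 1.** There is a uniformly dense series–parallel graph with 70 edges that has no cyclic base ordering.

The next theorem gives the correct form of Conjecture A. In particular, the hypothesis $\gcd(m,r)=1$ in [9] cannot be replaced by any other value of the gcd.

**Theorem 2.**

(a) Let $M$ be uniformly dense and let $g=\gcd(m,r)$. Then $M$ has a cyclic ordering in which every $(r-1)$-window is independent and at most $g-1$ of the $r$-windows are not bases.

(b) For every $g\ge2$ there is a uniformly dense series–parallel graph with $\gcd(m,r)=g$ in which every cyclic ordering has at least $g-1$ $r$-windows that are not bases.

(c) Let $M$ be any matroid, and let $w$ be a positive integer with $w|A|<m\operatorname{rk}(A)$ for all nonempty $A\subseteq E$. Then $M$ has a cyclic ordering in which every $w$-window is independent.

Kajitani, Ueno and Miyano conjectured (c) with $\le$ in place of $<$, and this was known when $\gcd(w,m)=1$ [9]. Thus their more general conjecture holds whenever the inequalities are strict. In the boundary case there is no good characterization unless $\mathrm{NP}=\mathrm{coNP}$:

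**Theorem 3.** It is NP-complete to decide whether a uniformly dense series–parallel graph has a cyclic base ordering.

Theorems 1, 2(b) and 3 also hold for simple graphs, as shown at the end of Section 7.

**Theorem 4.** For every $k\ge18$, Conjecture B fails for some binary matroid.

We do not settle Gabow's original conjecture, or Conjecture A in the special case where $r$ divides $m$.

Beyond textbook facts, we use two external results. Theorem 2(a) and (c) are short deductions from the weighted theorem of [9], and Theorem 3 uses the strong NP-completeness of 3-Partition. No proof uses a computer.

## 2. Tracks and networks

### 2.1 Schedules and tracks

In this section $r<m$. We regard $\mathbb Z_m$ as cyclic time. An *arc* of length $\ell$, where $1\le\ell<m$, is a set $\{a,\dots,a+\ell-1\}$. It *starts* at $a$ and *expires* at $a+\ell$.

Given an arc $I(e)$ for each $e\in E$, put $W_t=\{e:t\in I(e)\}$. If all arcs have length $r$ and all $W_t$ are bases, then
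$$r|A|=\sum_t|W_t\cap A|\le m\operatorname{rk}(A),\tag{1}$$
so $M$ is uniformly dense.

A *schedule* is a choice of arcs with distinct starts such that every $W_t$ is a basis. Its *error* is $\sum_e\big||I(e)|-r\big|$.

In a schedule, exactly one arc starts at each time. Since $|W_t|$ is constant, exactly one arc also expires at each time. The *successor* of $e$ is the element whose arc starts when $I(e)$ expires. The successor map is a permutation of $E$, and we call its cycles *tracks*.

Given a cyclic ordering, assign to the element in position $a$ the arc of length $r$ starting at $a$. The sets $W_t$ are then the $r$-windows. So cyclic base orderings are the same as schedules of error $0$. Their successor map adds $r$ to the position, which gives the following fact.

> A cyclic base ordering has exactly $g=\gcd(m,r)$ tracks, each of size $m/g$.

Our graphs will force too many edges into one track, by means of the next lemma.

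**Lemma 5.** In a schedule, let $A\subseteq E$ and $d,d'\in E\setminus A$. Let $O$ be an arc that starts when $I(d')$ starts and expires when $I(d)$ expires. Suppose that $|W_t\cap A|+\mathbf 1_O(t)$ is constant, and that $A$ contains no entire track. Then $A\cup\{d,d'\}$ lies in one track.

*Proof.* The number $|W_t\cap A|$ rises only when $I(d)$ expires, and falls only when $I(d')$ starts. So $d$ is the unique element outside $A$ whose successor is in $A$, and $d'$ is the unique element outside $A$ whose predecessor is in $A$. In particular $A\neq\varnothing$. Every track meeting $A$ must both enter and leave $A$, so it contains $d$ and $d'$. ∎

### 2.2 Series–parallel networks

A *network* is a connected graph with two distinct terminals. A *separating forest* is a spanning forest with two components, each containing one terminal. For fixed $m$ and $r$, the *weight* of a network $N$ is
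$$\omega(N)=r|E(N)|-m\,(|V(N)|-2).$$
A single edge has weight $r$. The parallel composition of networks of weights $\omega_1,\omega_2$ has weight $\omega_1+\omega_2$. Their series composition has weight $\omega_1+\omega_2-m$.

Call $N$ *admissible* if it can be built from single edges by these two operations with all weights, including its own, in $[0,m]$.

**Lemma 6.** The edges of an admissible network $N$ can be listed as $e_0,e_1,\dots$ so that the following holds for every $a\in\mathbb Z_m$. If $e_j$ receives the arc of length $r$ starting at $a+jr$, then the edges present at time $t$ form a spanning tree for $t\in\{a,\dots,a+\omega(N)-1\}$, and a separating forest for all other $t$.

In particular, an admissible network with $m$ edges and rank $r$ is uniformly dense.

*Proof.* The claim is clear for one edge. For a composition of $N_1$ and $N_2$, concatenate their lists. Since $r|E(N_1)|\equiv\omega_1\pmod m$, the times at which $N_2$ has a spanning tree begin at $a+\omega_1$, immediately after those of $N_1$.

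In a parallel composition $\omega_1+\omega_2\le m$, so these two sets of times are disjoint. We get a spanning tree on their union and a separating forest elsewhere.

In a series composition $\omega_1+\omega_2\ge m$, so the two sets cover $\mathbb Z_m$. We get a spanning tree on their intersection, which consists of the $\omega_1+\omega_2-m$ times starting at $a$, and a separating forest elsewhere.

Finally, a network with $m$ edges and rank $r$ has weight $m$, so (1) applies. ∎

### 2.3 Cores and fans

Fix integers $q\ge3$ and $\rho\ge2$.

- A *bundle* consists of $q$ parallel edges.
- A *core* is the parallel composition of a bundle $K$, called its *terminal bundle*, with the series composition of one edge and $\rho-1$ bundles. It has $q\rho+1$ edges and rank $\rho$.
- A *branch* is an edge $d$, called its *spoke*, either alone or in series with a network $C$. The branch is *plain* in the first case, and *cored* if $C$ is a core.
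- A *fan* is a parallel composition of branches.

We always write
$$m=qr+h,\qquad \sigma=\rho h-r,$$
and our parameters will satisfy $0<\sigma\le h$. A bundle has weight $m-h$. An edge in series with $j\le\rho-1$ bundles has weight $r-jh\ge h-\sigma$. Hence a core is admissible with weight $m-\sigma$, and a cored branch is admissible with weight $r-\sigma$.

Consider a schedule of a fan with spokes $d_i$ and attached networks $C_i$. Put $D_i=I(d_i)$. Let $Z_i$ be the set of times at which $W_t\cap C_i$ is not a spanning tree of $C_i$. For a plain branch put $Z_i=\varnothing$.

Every component of the spanning forest $W_t\cap C_i$ of $C_i$ contains a terminal of $C_i$. So for $t\in Z_i$ it is a separating forest, and
$$|W_t\cap C_i|=\operatorname{rk}(C_i)-\mathbf 1_{Z_i}(t).\tag{2}$$
At such a time the spoke must be present, since $W_t$ is connected. Also, at every time exactly one branch joins the terminals of the fan. Therefore
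$$Z_i\subseteq D_i,\quad\text{and the sets }D_i\setminus Z_i\text{ partition }\mathbb Z_m.\tag{3}$$

## 3. Proof of Theorem 1

Take $q=4$ and $\rho=3$, and let $G$ be the fan with five cored branches. Explicitly, its vertices are $x,y$ and $u_i,v_i,w_i$ for $1\le i\le5$. For each $i$ it has the following edges.

| Ends | $xu_i$ | $u_iy$ | $u_iv_i$ | $v_iw_i$ | $w_iy$ |
|---|---|---|---|---|---|
| Multiplicity | 1 | 4 | 1 | 4 | 4 |

The first column is the spoke $d_i$. The other 13 edges form the core $C_i$, and the second column is its terminal bundle $K_i$.

Here $m=70$, $r=16$, $h=6$ and $\sigma=2$. Each branch has weight 14, so $G$ is admissible. By Lemma 6 it is uniformly dense.

Suppose $G$ has a cyclic base ordering. It then has two tracks, each of size 35. Summing (2) over time gives $|Z_i|=3\cdot70-13\cdot16=2$.

**The two points of $Z_i$ are close together.** Let $J$ be the shortest subarc of $D_i$ containing $Z_i$. No edge of $K_i$ is present at either end of $J$. If the arc of such an edge met $J$, it would lie strictly inside $D_i$, which is impossible because both arcs have length 16. The four arcs of $K_i$ are disjoint and leave $70-64=6$ times uncovered. Hence $|J|\le6$.

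**Each $Z_i$ lies in a single overlap of two spokes.** By (3), the arcs $D_i$ cover $\mathbb Z_{70}$, and for $i\ne j$ the set $D_i\cap D_j\subseteq Z_i\cup Z_j$ has at most four points. Renumber the branches in the cyclic order of the starts of the $D_i$. Consecutive starts differ by at least 12 and at most 16, so only consecutive arcs can meet. Put $O_i=D_i\cap D_{i+1}$, with indices modulo 5.

By (3), $Z_i\subseteq O_{i-1}\cup O_i$. A subarc of $D_i$ meeting both overlaps has at least 10 points. So $Z_i$ lies entirely in one of them.

**There is only one track.** If $O_i$ is empty, then $d_{i+1}$ is the successor of $d_i$.

Otherwise, each point of $O_i$ lies in exactly one of $Z_i$ and $Z_{i+1}$, by (3). Let $A_i$ be the union of those cores $C_j$, $j\in\{i,i+1\}$, for which $Z_j\subseteq O_i$. These sets $Z_j$ partition $O_i$, so $|W_t\cap A_i|+\mathbf 1_{O_i}(t)$ is constant by (2). Since $|A_i|\le26<35$, the set $A_i$ contains no track. By Lemma 5, $A_i\cup\{d_i,d_{i+1}\}$ lies in one track.

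Every core belongs to some $A_i$. So all 70 edges lie in one track, a contradiction. ∎

## 4. Proof of Theorem 2(a) and (c)

We use the following result.

**Theorem 7** (van den Heuvel and Thomassé [9, Theorem 2.1]). Let $N$ be a loopless matroid and $D$ a positive integer. Suppose its elements have nonnegative integer weights such that every set $A$ has total weight at most $D\operatorname{rk}_N(A)$. Then each element can be assigned a set of cyclically consecutive points of $\mathbb Z_D$, of size equal to its weight, so that the elements assigned to any one point are independent.

The idea is to perturb the weights and absorb the discrepancy in one extra element.

**Lemma 8.** Let $w\ge0$ be an integer, and let $a,D$ be coprime positive integers with $D>m$. Suppose that
$$wD<ma<(w+1)D\qquad\text{and}\qquad a|A|\le D\operatorname{rk}(A)\ \text{ for all }A\subseteq E.$$
Put $z=(w+1)D-ma$. Then $M$ has a cyclic ordering in which all $w$-windows are independent, and the number of dependent $(w+1)$-windows is at most
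$$\big|\{\,0\le j<m:\ ja\in\{-z,\dots,-1\}\text{ in }\mathbb Z_D\,\}\big|.$$

*Proof.* Add a coloop $*$ to $M$, and let $N$ be the matroid of independent sets of size at most $w+1$. Give $*$ weight $z<D$, and give every other element weight $a$. The total weight is $(w+1)D$, so Theorem 7 applies to $N$.

No point is covered more than $w+1$ times, so every point is covered exactly $w+1$ times. Hence equally many arcs start and expire at each point.

For each element, draw a directed edge from the start of its arc to its expiry. The resulting digraph on $\mathbb Z_D$ decomposes into directed cycles. A cycle avoiding $*$ would have length $\ell\le m<D$ with $D\mid\ell a$, which is impossible. So there is just one cycle. After a rotation, $*$ covers $\{-z,\dots,-1\}$, and the arcs of $E$ start at the distinct points $0,a,\dots,(m-1)a$.

Order $E$ by the cyclic order of these points in $\mathbb Z_D$. If the arc of $e$ starts at $x$, the elements of $E$ covering $x$ are those starting in $\{x-a+1,\dots,x\}$. They form an independent window ending at $e$. This window has length $w$ if $*$ covers $x$, and length $w+1$ otherwise. ∎

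*Proof of Theorem 2(a).* Write $m=gP$ and $r=gQ$. Choose positive integers $a,D$ with $QD-Pa=1$ and $D>m$. Then $a/D<r/m$, and Lemma 8 applies with $w=r-1$ and $z=g$.

Since $Pa\equiv-1\pmod D$, we have $ja\equiv-i$ exactly when $j\equiv iP$. For $1\le i\le g$ and $0\le j<m$, the solutions are $j=P,2P,\dots,(g-1)P$. So at most $g-1$ of the $r$-windows are dependent. ∎

*Proof of Theorem 2(c).* Choose a reduced fraction $a/D$ with $D>m$ and
$$\frac wm<\frac aD<\min\Big\{\frac{w+1}m,\ \min_{A\ne\varnothing}\frac{\operatorname{rk}(A)}{|A|}\Big\},$$
and apply Lemma 8. ∎

## 5. Rigidity of fans

We now extend the argument of Section 3 to allow a small error and one arbitrary branch.

**Lemma 9.** Let $G$ be a fan with $m=qr+h$ edges and rank $r$, where $\sigma=\rho h-r$ satisfies $0<11\sigma\le h$. Suppose $G$ consists of $k\ge3$ *ordinary* branches, each plain or cored, and at most one further, *exceptional* branch. Consider a schedule with error less than $\sigma$.

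(a) If there is no exceptional branch, the schedule has only one track.

(b) In any case, some track contains all but at most six of the cores of the ordinary branches.

*Proof.* Put $\varepsilon(e)=|I(e)|-r$. All arc lengths lie strictly between $r-\sigma$ and $r+\sigma$. Also $r\ge2h-\sigma\ge21\sigma$. For a core $C_i$, summing (2) gives
$$|Z_i|=\sigma-\sum_{e\in C_i}\varepsilon(e),\qquad\text{so}\qquad 0<|Z_i|<2\sigma.\tag{4}$$

**Step 1: no track lies in a union of at most two cores.** Suppose a track $T$ does. Then $|W_t\cap T|$ is a constant $c$ with $1\le c\le2\rho$. Summing over time gives $\big|cm-r|T|\big|<\sigma$. On the other hand, with $j=|T|-qc$,
$$cm-r|T|=ch-jr=(c-j\rho)h+j\sigma.$$
If $j\le0$, this is at least $h$. If $j\ge3$, it is at most $2\rho h-3r=2\sigma-r<-\sigma$. If $j\in\{1,2\}$, it either equals $j\sigma$ or has absolute value at least $h-2\sigma>\sigma$. Each case is a contradiction.

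**Step 2: for a core $C_i$, the set $Z_i$ lies in a subarc of $D_i$ with fewer than $h+\sigma$ points.** Let $J$ be the shortest subarc of $D_i$ containing $Z_i$. Let $f$ be an edge of the terminal bundle $K_i$. Its arc avoids $Z_i$, so if it meets $J$ then it lies inside $D_i$. In that case $|Z_i|\le\varepsilon(d_i)-\varepsilon(f)$, and (4) gives
$$\sigma\le\varepsilon(d_i)+\sum_{e\in C_i\setminus\{f\}}\varepsilon(e),$$
contrary to the bound on the error. So $J$ avoids the $q$ disjoint arcs of $K_i$. These leave fewer than $h+\sigma$ points uncovered.

**Step 3: the positions of the ordinary spokes.** By (3) and (4), two ordinary spoke arcs share fewer than $4\sigma$ points. Their starts are therefore more than $r-5\sigma$ apart in both directions.

Number the ordinary branches $1,\dots,k$ in the cyclic order of these starts. Since $2(r-5\sigma)\ge r+\sigma$, the only other ordinary start that $D_i$ can contain is that of $D_{i+1}$. So only consecutive arcs meet. The possibly empty set $O_i=D_i\cap D_{i+1}$ is a final segment of $D_i$ and an initial segment of $D_{i+1}$.

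The sets $O_{i-1}$ and $O_i$ are disjoint, and a subarc of $D_i$ meeting both has more than $r-9\sigma\ge h+\sigma$ points. By Step 2, $Z_i$ meets at most one of them.

If there is no exceptional branch, call every index *good*. Otherwise we may assume $k\ge7$, since (b) is trivial for smaller $k$. Rotate time so that the exceptional spoke arc $D_0$ starts at $0$, and choose the numbering so that the ordinary starts satisfy $0<a_1<\dots<a_k<m$. Call $i$ *good* if $3\le i\le k-2$. The spacing of the starts gives $a_3>|D_0|$ and $a_{k-2}+|D_{k-2}|<a_k$. Hence $D_0$ avoids all times from $a_3$ to the end of $D_{k-2}$.

In both cases, (3) gives $Z_i\subseteq O_{i-1}\cup O_i$ for good $i$. So $Z_i$ lies in one of these two overlaps.

**Step 4: linking.** Suppose that $i$ and $i+1$ are both good.

If $O_i=\varnothing$, consider the time at which $D_i$ expires. By (3), some spoke arc covers it, and by Step 3 this must be $D_{i+1}$. So $d_{i+1}$ is the successor of $d_i$.

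If $O_i\ne\varnothing$, its points lie in no spoke arcs other than $D_i$ and $D_{i+1}$. By (3) and Step 3, $O_i$ is partitioned by those of $Z_i,Z_{i+1}$ that it contains. Let $A_i$ be the union of the corresponding cores. By (2), Step 1 and Lemma 5, $A_i\cup\{d_i,d_{i+1}\}$ lies in one track.

With no exceptional branch, this puts all spokes and all cores in one track. Otherwise it puts the cores of branches $4,\dots,k-3$ in one track. ∎

## 6. Proof of Theorem 2(b)

An ordering with few failures can be repaired to a schedule, at the cost of at most one track per failure.

**Lemma 10.** Suppose a cyclic ordering has exactly $b$ $r$-windows that are not bases, where $b<\min(r,m-r)$. Then there is a schedule with error at most $b(b+1)$ and with at least $\gcd(m,r)-b$ tracks.

*Proof.* Start with the arcs of length $r$ given by the ordering. Consider a maximal run $W_{t+1},\dots,W_{t+c}$ of non-bases. Both $W_t$ and $W_{t+c+1}$ are bases. Since $c+1\le\min(r,m-r)$, the elements expiring at times $t+1,\dots,t+c+1$ are exactly those of $W_t\setminus W_{t+c+1}$. The elements starting at these times are exactly those of $W_{t+c+1}\setminus W_t$.

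Keep all expiry times. By the basis exchange axiom, each expiring element can in turn be replaced by an unused element of $W_{t+c+1}\setminus W_t$ so that the current set remains a basis. Permute the $c+1$ starting times accordingly. This changes $c+1$ arc lengths by at most $c$ each, and affects only the sets $W_{t+1},\dots,W_{t+c}$.

Different runs involve disjoint sets of starting times, so we can repair them all. Arc lengths stay in $[r-b,r+b]\subseteq[1,m-1]$. We obtain a schedule with error at most $\sum c(c+1)\le b(b+1)$.

Its successor map is the map "add $r$ to the position", which has $\gcd(m,r)$ cycles, composed with at most $\sum c=b$ transpositions. Each transposition changes the number of cycles by one. ∎

Given $g\ge2$, put
$$\rho=g^2+1,\qquad q=11g^2+g-2,$$
and let $G$ be the fan with $q+1$ cored branches. Then
$$r=(q+1)\rho+1,\qquad m=(q+1)(q\rho+2)=qr+q+2.$$
Thus $h=q+2=11g^2+g$ and $\sigma=\rho-1=g^2$. It follows that $\gcd(m,r)=\gcd(h,\sigma)=g$.

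The branches are admissible and their weights sum to $m$. So $G$ is uniformly dense by Lemma 6.

Suppose some cyclic ordering has $b\le g-2$ windows that are not bases. Lemma 10 gives a schedule with error less than $g^2=\sigma$ and at least two tracks. This contradicts Lemma 9(a). ∎

## 7. Proof of Theorem 3

The problem is clearly in NP. We reduce from 3-Partition. An instance consists of positive integers $b,a_1,\dots,a_{3g}$ with $b/4<a_j<b/2$ and $\sum a_j=gb$. The question is whether the indices can be split into $g$ triples, each with sum $b$. This is NP-complete even when the numbers are written in unary [8].

**Construction.** Put
$$\rho=5,\qquad q=20gb,\qquad k_j=20g\,a_j.$$
Let $F_j$ be the fan with $k_j$ cored branches and $q-k_j$ plain branches. The *item* $T_j$ is one edge in series with $F_j$. A *bin* consists of $q-2$ parallel edges. Let $H$ be the series composition of $g$ bins, and let $G$ be the parallel composition of $H,T_1,\dots,T_{3g}$. This graph can be built in polynomial time.

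The item $T_j$ has $q+1+k_j(5q+1)$ edges and $1+5k_j$ non-terminal vertices. Since $\sum k_j=gq$, we obtain
$$r=g(5q+4),\qquad m=g(5q^2+5q+1),\qquad h=g(q+1),\qquad\sigma=g.$$
In particular $\gcd(m,r)=g$ and $h\ge11\sigma$.

Put $\ell=2r+h=g(11q+9)$, and note that $g(\ell+1)\le3gr\le m$. The fan $F_j$ is admissible with weight $qr-k_j\sigma$. Hence $T_j$ is admissible with weight
$$r-h-k_j\sigma=g(4q+3-k_j)>0.$$
The item weights sum to $g\ell$. A bin has weight $m-\ell$, and $H$ has weight $m-g\ell\ge0$. So $G$ is admissible, and it is uniformly dense by Lemma 6.

**A partition gives an ordering.** Number the triples and the bins $0,\dots,g-1$. For each $i$, list the edges of the three items of triple $i$, each in the order of Lemma 6, followed by the edges of bin $i$. This list has
$$3(q+1)+q(5q+1)+(q-2)=m/g$$
edges. Put them in positions $t_i,\ t_i+r,\ t_i+2r,\dots$, where $t_i=i(\ell+1)$. Since $t_i\equiv i\pmod g$, they fill exactly the positions congruent to $i$ modulo $g$. So we have defined a cyclic ordering.

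The arcs $J_i=\{t_i,\dots,t_i+\ell-1\}$ are pairwise disjoint. The three items of triple $i$ have total weight $\ell$. By Lemma 6, at each time in $J_i$ exactly one of them has a spanning tree and the other two have separating forests. At other times all three have separating forests. Bin $i$ has no edge present during $J_i$, and exactly one edge present at all other times.

Thus at every time exactly one of $H,T_1,\dots,T_{3g}$ has a spanning tree, and the others have separating forests. Every $W_t$ is therefore a spanning tree of $G$.

**An ordering gives a partition.** Suppose $G$ has a cyclic base ordering. For each $j$, view $G$ as the fan $F_j$ with one exceptional branch added. The exceptional spoke is the extra edge of $T_j$, and its attached network is the union of $H$ and the other items. By Lemma 9(b), some track contains at least $k_j-6$ cores of $F_j$. Assign $j$ to such a track.

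Each track has $m/g<(q+1)(5q+1)$ edges, so it contains at most $q$ cores. If $S$ is the set of indices assigned to it, then
$$20g\sum_{j\in S}a_j\le q+6|S|\le20gb+18g.$$
Hence $\sum_{j\in S}a_j\le b$. There are $g$ tracks and the total is $gb$, so each of these sums equals $b$. The bounds on the $a_j$ force $|S|=3$. ∎

**Simple graphs.** The graphs in Sections 3, 6 and 7 are 3-edge-connected. Indeed, contracting a class of at least three parallel edges preserves every edge cut of size at most two, and repeated contractions of this kind reduce each graph to one vertex. Their planar duals are therefore simple series–parallel graphs.

Duality preserves uniform density and $\gcd(m,r)$. It also preserves the number of non-basis windows of a cyclic ordering, because the complement of an $r$-window is an $(m-r)$-window. So Theorems 1, 2(b) and 3 hold for simple graphs. In particular, Conjecture A fails for a simple planar graph with 55 vertices and 70 edges.

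## 8. Proof of Theorem 4

We turn a cyclic base ordering into a routing of tokens through a linear circuit, and then construct a circuit that admits no such routing.

The six-step gadget below is a form of the butterfly network of network coding [1]. It uses scratch registers with arbitrary contents, as in Ben-Or and Cleve [2]. The plan of exchanging two banks of registers by three such additions, along the three directions of a cube, is adapted from my recollection of the finite networks in [13]. No result from these papers is needed.

### The circuit

Let $R$ be a finite set of *registers*. Each holds a vector of $\mathbb F_2^R$, and initially they hold the standard basis. A *step* partitions $R$ into *blocks* and applies an invertible linear operation to the contents of each block. Thus the contents always form a basis, and a step preserves the span of the contents of each of its blocks.

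A *gadget* has four sources $u_1,\dots,u_4$, four targets $v_1,\dots,v_4$, and thirteen scratch registers $c$ and $a_{ij}$, where $1\le i,j\le 4$ and $i\ne j$. It performs the following six steps. Registers not listed form singleton blocks.

| Step | Operation | Blocks |
|---|---|---|
| 1 | add $c+\sum_{i\ne j}a_{ij}$ to each $v_j$ | one block: all targets and scratch registers |
| 2 | add $u_i$ to each $a_{ij}$ | $\{u_i\}\cup\{a_{ij}:j\ne i\}$ for each $i$ |
| 3 | add $\sum_i u_i$ to $c$ | $\{c,u_1,\dots,u_4\}$ |
| 4 | add $c$ to each $v_j$ | $\{c,v_1,\dots,v_4\}$ |
| 5 | add $\sum_{i\ne j}a_{ij}$ to each $v_j$ | $\{v_j\}\cup\{a_{ij}:i\ne j\}$ for each $j$ |
| 6 | repeat the additions of steps 2 and 3 | one block: all sources and scratch registers |

The sources and scratch registers end with their original contents. The net addition to $v_j$ is $\sum_i u_i+\sum_{i\ne j}u_i=u_j$.

Now take two *data registers* $x_p,y_p$ for each of the 64 points $p\in\{1,2,3,4\}^3$. Give each of the 48 axis-parallel lines of this cube its own thirteen scratch registers. In total $|R|=752$.

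The circuit has three stages of six steps each. In stage $s$, run the gadget simultaneously on the 16 lines in direction $s$. In stages 1 and 3 the sources are the $x_p$ and the corresponding targets are the $y_p$. In stage 2 these roles are reversed. Each pair $(x_p,y_p)$ evolves as
$$(x,y)\mapsto(x,x+y)\mapsto(y,x+y)\mapsto(y,x).$$
If $k>18$, append $k-18$ steps that do nothing and have only singleton blocks.

Let $B_j$ be the basis held after $j$ steps. Let $M$ be the binary matroid on the disjoint union of $B_0,\dots,B_{k-1}$, with repeated vectors regarded as parallel elements. Identify $B_k$ with $B_0$: it consists of the same vectors, with the contents of each $x_p$ and $y_p$ interchanged.

**Proposition 11.** $M$ has no cyclic base ordering in which $B_0,\dots,B_{k-1}$ are intervals occurring in this order.

*Proof.* Suppose it has one. Number the elements of each interval $1,\dots,|R|$ in order. We say that *token* $n$ is in a given register at time $j$ if that register holds the $n$th element of $B_j$.

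**Tokens move only within blocks.** Consider step $j$ and a number $n$. The last $|R|-n$ elements of $B_{j-1}$ and the first $n$ elements of $B_j$ form a basis.

For a block $S$, let $\alpha_S$ and $\beta_S$ count the tokens numbered at most $n$ that are in $S$ before and after the step, respectively. This basis contains $|S|-\alpha_S+\beta_S$ elements held by $S$ before or after the step. They lie in a subspace of dimension $|S|$, so $\beta_S\le\alpha_S$.

Both sides sum to $n$ over all blocks, so $\beta_S=\alpha_S$. As this holds for every $n$, each block keeps its set of tokens.

**Data tokens stay at their point.** A scratch register has the same token at times $0$ and $k$, and it is a singleton block outside its own stage. So it has that token at the beginning and end of every stage. All other tokens are therefore in data registers at these moments.

During stage $s$, such a token stays within one gadget, so only coordinate $s$ of its point can change. A token starting in $x_p$ ends in $y_p$, and conversely. Each coordinate has only one stage in which to change, so none changes.

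Consequently each stage either fixes or interchanges the two tokens at $p$, and at least one stage interchanges them.

**A gadget interchanges at most one pair.** An interchange takes the token in some source $u_i$ to the target $v_i$. After step 2, this token is in $u_i$ or in some $a_{ij}$ with $j\ne i$.

In the second case, after step 5 it is in $v_j$ or in a scratch register, and step 6 cannot take it to $v_i$. So it is in $u_i$ after step 2.

After step 3 it is in a source or in $c$. From a source, steps 4–6 cannot take it to a target. Hence it is in $c$ after step 3, and only one token can be there.

So all 64 pairs must be interchanged, while the 48 gadgets interchange at most one pair each. This is a contradiction. ∎

### Allowing any order of the bases

Conjecture B does not prescribe the order of the intervals. For each permutation $\tau$ of $\{0,\dots,k-1\}$, take a copy $M^\tau$ of $M$, with bases $B_j^\tau$. The binary matroid $\widehat M=\bigoplus_\tau M^\tau$ is partitioned into the $k$ bases
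$$\widehat B_i=\bigcup_\tau B^\tau_{\tau^{-1}(i)}\qquad(0\le i<k).$$

Suppose these are intervals of a cyclic base ordering, occurring in the order $\widehat B_{\tau(0)},\dots,\widehat B_{\tau(k-1)}$. Restrict the ordering to $M^\tau$. For each element $e$ of $M^\tau$, the basis window of $\widehat M$ ending at $e$ meets $M^\tau$ in a basis of $M^\tau$. This intersection is a window of the restricted ordering ending at $e$.

The restriction is therefore a cyclic base ordering of $M^\tau$, with intervals $B_0^\tau,\dots,B_{k-1}^\tau$ in this order. This contradicts Proposition 11 and proves Theorem 4. ∎

## References

1. R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, Network information flow, *IEEE Trans. Inform. Theory* 46 (2000), 1204–1216.
2. M. Ben-Or and R. Cleve, Computing algebraic formulas using a constant number of registers, *SIAM J. Comput.* 21 (1992), 54–58.
3. K. Bérczi, Á. Jánosik and B. Mátravölgyi, Cyclic ordering of split matroids, *Electron. J. Combin.* 33(1) (2026), P1.20.
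4. K. Bérczi, B. Mátravölgyi and T. Schwarcz, Reconfiguration of basis pairs in regular matroids, *Proc. 56th ACM Symposium on Theory of Computing* (2024).
5. J. E. Bonin, Basis-exchange properties of sparse paving matroids, *Adv. in Appl. Math.* 50 (2013), 6–15.
6. R. Cordovil and M. L. Moreira, Bases-cobases graphs and polytopes of matroids, *Combinatorica* 13 (1993), 157–165.
7. H. Gabow, Decomposing symmetric exchanges in matroid bases, *Math. Programming* 10 (1976), 271–276.
8. M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
9. J. van den Heuvel and S. Thomassé, Cyclic orderings and cyclic arboricity of matroids, *J. Combin. Theory Ser. B* 102 (2012), 638–646; arXiv:0912.2929.
10. Y. Kajitani, S. Ueno and H. Miyano, Ordering of the elements of a matroid such that its consecutive $w$ elements are independent, *Discrete Math.* 72 (1988), 187–194.
11. M. Larson, Counterexamples to two conjectures about matroids, arXiv:2607.02208 (2026).
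12. S. McGuinness, Cyclic orderings of paving matroids, *Electron. J. Combin.* 31(4) (2024), P4.9.
13. OpenAI, Integer multiplication below $n\log n$, preprint (2026). Cited from memory, for attribution only.
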